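\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand\kk{\Bbbk}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\Aone{\mathbb A^1}
\newcommand\Pone{\mathbb P^1}
\newcommand\D{\mathcal D}
\newcommand\cK{\mathcal K}
\newcommand\jo{\mathring{\jmath}}
\newcommand\Four{\mathfrak F}
\newcommand\Rad{\mathfrak R}
\newcommand\sltwo{\mathfrak{sl}_2}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Local middle convolution via exponential polynomials]
{Local middle convolution for irregular $\D$-modules via exponential polynomials}
\author{Claude}
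\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~Arinkin proved that the local Katz-Radon transform twists a formal
connection of slope $s$ by the Kummer module with residue $\lambda(s+1)$.
We give a short proof that uses neither the Levelt-Turrittin normal form nor
the local Fourier transform. It treats all modules over any field of
characteristic zero directly, and the isomorphism it produces is functorial.
The same preliminaries also give the local Fourier transforms.
\end{abstract}
\maketitle

\section{Introduction}

N.~Katz asked in \cite[Section 3.4]{Ka} what the middle convolution does to a
wild singularity. For $\D$-modules, the answer is due to D.~Arinkin
\cite[Theorem C]{Ar}: the local form of the convolution, called the local
Katz-Radon transform, tensors the part of slope $s$ with the Kummer module of
residue $\lambda(s+1)$. A.~Rojas-Le\'on \cite{RL} later obtained the $l$-adic
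analogue by studying Swan conductors and determinants of global convolutions.

The proof in \cite{Ar} begins with a new construction of the local Fourier
transform of S.~Bloch and H.~Esnault \cite{BE} and R.~Garc{\'{\i}}a L\'opez
\cite{GL}. It then passes to an algebraically closed field, reduces to
irreducible modules, puts these in Levelt-Turrittin form over a ramified
extension, and defines arbitrary powers of the derivation in that model. The
formula can also be extracted from the explicit calculations of the local
Fourier transform by J.~Fang \cite{Fa}, C.~Sabbah \cite{Sa}, and
A.~Graham-Squire \cite{GS1}, which start from the same normal form.

The proof given here omits all of these steps. The transform amounts to
replacing the operator $z$ by $z+\lambda\partial^{-1}$. If the slope is
$s=q/r>0$ and $\lambda=-rn$ for an integer $n\ge0$, the required isomorphism
is just the differential operator
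\[
T_n=z^{(q+r)n}\partial^{rn}.
\]
The matrix entries of $T_n^{\pm1}$ are exponential polynomials in $n$. Erasing
the exponentials and substituting $n=-\lambda/r$ is a ring homomorphism, so it
turns $T_n$ into an isomorphism for an arbitrary $\lambda$. As $T_n$ commutes
with all morphisms, so does the result. Functoriality is not claimed in
\cite{Ar}; in the $l$-adic setting, about which we prove nothing, it is raised
as a question in \cite{RL}.

Two ideas are taken from \cite{Ar}: characterizing the local transforms by
means of a topology, and interpolating integer powers of $\partial$. There the
interpolation is polynomial, which requires the leading coefficient of
$\partial$ to be a scalar; the normal form serves to arrange this. Our
contribution is to interpolate $T_n$ by exponential polynomials, for which
an invertible leading coefficient is enough. The substitution
$z\mapsto z+\lambda\partial^{-1}$ is the classical Euler transform (see
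\cite{Os}). Measuring slopes by the norm of the derivation is standard
\cite[Chapter V]{ABC}. Our `operators of degree $d$' are the similitudes of
\cite{GS1}, and power series in $(z\partial)^{-1}$ also appear in the local
Mellin transform of \cite{GS2}.

For completeness, we prove the other two theorems of \cite{Ar} as well: the
existence of the local Fourier and local Katz-Radon transforms. No statement of
\cite{Ar} is used in the proofs.

\section{Main results}

\subsection{Notation}
The ground field $\kk$ is any field of characteristic zero. Let $z$ be the
coordinate on $\Aone$, and put
\[
\partial=\frac{d}{dz},\qquad\theta=z\partial,\qquad\zeta=\frac1z,\qquad
W=\kk\langle z,\partial\rangle.
\]
A closed point $x\in\Pone$ has residue field $\kk_x$, completed local ring
$A_x=\kk_x[[t]]$, and local field $K_x=\kk_x((t))$. If $x\in\Aone$, we take
$t=z-\xi$, where $\xi\in\kk_x$ is the value of $z$ at $x$.

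Let $\Hol(K_x)$ be the category of finite-dimensional $K_x$-vector spaces with
a connection. The part of $M\in\Hol(K_x)$ of slope $s$ is denoted by $M^s$, and
$M$ is \emph{pure} of slope $s$ if $M=M^s$. The Kummer module $\cK_x^\gamma$ is
$K_x$ with the derivation $d/dt+\gamma/t$. Thus $M\otimes\cK_x^\gamma$ is the
space $M$ with the derivation $\partial_t+\gamma/t$.

We write $\jo_*M$ for $M$ regarded as a holonomic module over
$\D_{A_x}=A_x\langle d/dt\rangle$, and $\jo_!M=D\jo_*(M^\vee)$, where $D$ is
the duality. For $x\in\Aone$, let $M_!$ be $\jo_!M$ regarded as a topological
$W$-module. Here a subspace is open if, for each finitely generated
$A_x$-submodule $L$, it contains $t^mL$ for some $m$. For
$N\in\Hol(K_\infty)$, let $N_*$ be $N$ regarded as a $W$-module with the
$\zeta$-adic topology. In \cite{Ar}, these modules are called $j_{x*}\jo_!M$
and $\jo_{\infty*}N$.

\subsection{Local Fourier transform}
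The Fourier transform $\Four(V)$ of a topological $W$-module $V$ is the same
topological space, with $z$ acting as $-\partial$ and $\partial$ acting as $z$.

Let $\Hol(K_\infty)^{>1}$ consist of the modules with all slopes greater than
one. For $x\in\Aone$, let $\Hol(K_\infty)^{\le1,(x)}$ consist of the
restrictions of scalars of those modules $(N,\partial)$ over $\kk_x((\zeta))$
for which $(N,\partial+\xi)$ has all slopes less than one.

\begin{THEOREM}\label{th:A}
There are equivalences, the first two for every $x\in\Aone$,
\begin{align*}
\Four(x,\infty)&:\Hol(K_x)\to\Hol(K_\infty)^{\le1,(-x)},&
\Four(M_!)&\simeq(\Four(x,\infty)M)_*,\\
\Four(\infty,x)&:\Hol(K_\infty)^{\le1,(x)}\to\Hol(K_x),&
\Four(N_*)&\simeq(\Four(\infty,x)N)_!,\\
\Four(\infty,\infty)&:\Hol(K_\infty)^{>1}\to\Hol(K_\infty)^{>1},&
\Four(N_*)&\simeq(\Four(\infty,\infty)N)_*,
\end{align*}
with functorial isomorphisms of topological $W$-modules as indicated. These
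isomorphisms determine the equivalences up to a natural isomorphism.
\end{THEOREM}

\begin{remark*}
The first line is printed in \cite{Ar} with $(x)$ in place of $(-x)$. A sign
has to occur in one of the first two lines, since $\Four^2$ is the reflection
$z\mapsto-z$.
\end{remark*}

\subsection{Local Katz-Radon transform}\label{sc:statement}
Let $\lambda\in\kk-\Z$, and let $\D_\lambda$ be the sheaf of twisted
differential operators on $\Pone$ that corresponds to
$\mathcal O(-1-\lambda)$. Over $\Aone$ it is the usual sheaf of differential
operators, and $\sltwo$ maps to its global sections, with image spanned by
\begin{equation}\label{eq:sl2}
\partial,\qquad z\partial+\frac{1+\lambda}2,\qquad z(z\partial+1+\lambda).
\end{equation}
By the localization theorem \cite{BB}, taking global sections is an equivalence
between quasicoherent $\D_\lambda$-modules and $\sltwo$-modules on which the
Casimir element acts by $\lambda^2-1$. This scalar is even in $\lambda$. Hence
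there is an equivalence $\Rad$ from $\D_\lambda$-modules to
$\D_{-\lambda}$-modules that preserves the $\sltwo$-module of global sections.

This is the \emph{Katz-Radon transform} \cite{AE}, in the second of the forms
listed in \cite[Section 6.3]{Ar}. We have identified $\Pone$ with its dual. We
have also indexed the twists so that $\Rad$ is the convolution with the Kummer
module of residue $\lambda$, which is the normalization of the formula in
\cite{Ar}; see Remark~\ref{rm:compare}.

Given $x\in\Pone$, choose the coordinate $z$ so that $x\in\Aone$. For
$M\in\Hol(K_x)$, the direct image of $M_!$ under $\Aone\hookrightarrow\Pone$ is
a $\D_\lambda$-module, or a $\D_{-\lambda}$-module, whose space of global
sections is $M_!$. We denote it by $M_!$ as well.

\begin{THEOREM}\label{th:B}
For every $x\in\Pone$, there are an auto-equivalence $\Rad(x,x)$ of $\Hol(K_x)$
and a functorial isomorphism
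\[
\Rad(M_!)\simeq(\Rad(x,x)M)_!
\]
that is a homeomorphism on global sections. This property determines
$\Rad(x,x)$ up to a natural isomorphism.
\end{THEOREM}

The main theorem computes this functor.

\begin{THEOREM}\label{th:C}
There is an isomorphism, functorial in $M\in\Hol(K_x)$,
\[
\Rad(x,x)M\simeq\bigoplus_sM^s\otimes\cK_x^{\lambda(s+1)}.
\]
\end{THEOREM}

\subsection{Organization}
Section~\ref{sc:disk} describes $M_!$ for a pure module $M$.
Theorem~\ref{th:A} is proved in Section~\ref{sc:fourier}, on which the later
proofs do not depend. Section~\ref{sc:radon} reduces Theorems~\ref{th:B}
and~\ref{th:C} to a statement about operators, and Section~\ref{sc:calc} proves
that statement.

\section{Connections on the formal disk}\label{sc:disk}

In this section, $A=\kk[[z]]$ and $K=\kk((z))$. Besides the basic properties of
duality for holonomic modules, we use the following classical facts
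(\cite[Sections 2.1, 3.3]{PS}, \cite[Chapter III]{Mal}). Every $M\in\Hol(K)$ is
a finite direct sum $\bigoplus_{s\in\Q_{\ge0}}M^s$, functorially in $M$.
Duality and Kummer twists preserve slopes. Every $M\ne0$ has a basis of the
form $e,\theta e,\dots,\theta^{d-1}e$. If $\theta^de=\sum_{i<d}a_i\theta^ie$,
then by the definition of the Newton polygon, $M$ is pure of slope $s$ exactly
when
\begin{equation}\label{eq:newton}
\ord a_i\ge-(d-i)s\quad\text{for all $i$, with equality for $i=0$ if $s>0$.}
\end{equation}

\subsection{Irregular modules}
Suppose that symbols $e_i$ are assigned weights in $\frac1m\Z$, for some $m$,
and that each weight occurs finitely many times. The corresponding
\emph{weighted space} $V$ consists of the possibly infinite sums $\sum c_ie_i$,
$c_i\in\kk$, in which the weights are bounded below. The sums that involve only
weights $\ge a$ form a subspace $V_a$, and these subspaces define a topology.

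For a linear map $X:V\to V'$ of weighted spaces, we write $\val X\ge d$ if
$XV_a\subset V'_{a+d}$ for all $a$. Such maps are the same as matrices whose
$(i,j)$ entry vanishes unless the weight of $e'_i$ exceeds that of $e_j$ by at
least $d$. We say that $X$ has \emph{degree} $d$ if it is invertible,
$\val X\ge d$, and $\val X^{-1}\ge-d$. By the geometric series, $X+Y$ then has
degree $d$ whenever $\val Y\ge d'>d$.

\begin{lemma}\label{lm:irregular}
Let $M\in\Hol(K)$ be pure of slope $s>0$. Then $M$, with its $z$-adic topology,
is a weighted space on which $z$ has degree $1$ and $\theta$ has degree $-s$.
Moreover, the canonical map $\jo_!M\to\jo_*M$ is an isomorphism.
\end{lemma}

\begin{proof}
Give $z^j\theta^ie$ the weight $j-is$ for $j\in\Z$, $0\le i<d$. Let $C$ be the
$K$-linear operator that agrees with $\theta$ on the vectors $\theta^ie$,
$0\le i<d$. Its inverse sends $\theta^ie$ to $\theta^{i-1}e$ for $i>0$, and
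\[
C^{-1}e=a_0^{-1}\Bigl(\theta^{d-1}e-\sum_{0<i<d}a_i\theta^{i-1}e\Bigr).
\]
By \eqref{eq:newton}, $C$ has degree $-s$. The operator $\theta-C$ multiplies
$z^j\theta^ie$ by $j$, so $\val(\theta-C)\ge0$. Hence $\theta$ has degree $-s$.

In particular, $\partial=z^{-1}\theta$ is bijective on $M$. The cokernel of
$\jo_!M\to\jo_*M$ is supported at the origin, so it is a sum of copies of
$\D_A/\D_Az=\kk[\partial]$. Since $\partial$ is surjective on it, it vanishes.
The kernel is dual to the corresponding cokernel for $M^\vee$, so it vanishes
too.
\end{proof}

\subsection{Regular modules}\label{sc:regular}
Let $B$ be an endomorphism of a finite-dimensional $\kk$-vector space $R$.
Denote by $E_B$ the module $K\otimes R$ in which $\theta v=Bv$ for $v\in R$.

It is classical that every $M$ of slope zero has this form. We recall how to
choose $R$ functorially. Fix a set $\Sigma$ of representatives of the monic
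irreducible polynomials $p\in\kk[u]$ modulo the shifts $u\mapsto u+j$,
$j\in\Z$. Let $M[p]$ be the generalized kernel of $p(\theta)$. By
\eqref{eq:newton}, $M$ contains a $\theta$-stable $A$-lattice $L$. The
eigenvalues of $\theta$ on $z^jL/z^{j+1}L$ are those on $L/zL$ shifted by $j$.
So only finitely many classes of polynomials occur in these quotients, and each
$p$ occurs for finitely many $j$. Passing to the limit in the primary
decompositions of $z^{-j}L/z^jL$, we see that $M$ is the completed direct sum
of the finite-dimensional spaces $M[p]$. As $zM[p(u)]=M[p(u-1)]$, we get
\begin{equation}\label{eq:fuchs}
M=E_B,\qquad\text{where }R=\bigoplus_{p\in\Sigma}M[p],\quad B=\theta|_R.
\end{equation}

Let $V_B$ be the $W$-module $\kk((\partial^{-1}))\otimes R$ with the
$\partial^{-1}$-adic topology, on which $z$ acts by
\begin{equation}\label{eq:VB}
z\,\partial^jv=\partial^{j-1}(B+1-j)v\qquad(j\in\Z,\ v\in R).
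\end{equation}

\begin{lemma}\label{lm:regular}
If $B+j$ is invertible for all integers $j\ge1$, then $(E_B)_!\simeq V_B$ as
topological $W$-modules, functorially in $(R,B)$.
\end{lemma}

\begin{proof}
Let $N_B$ be the $\D_A$-module generated by $R$ with the relations
$\theta v=Bv$. It restricts to $E_B$ over $K$. For any $B$, division by
$\theta-B$ gives
\[
N_B=(A\otimes R)\oplus\bigoplus_{j\ge1}\partial^jR,
\]
and for $j\ge1$ we have
\[
\partial z^jv=z^{j-1}(B+j)v,\qquad z\partial^jv=\partial^{j-1}(B+1-j)v.
\]
Under our hypothesis, the first formula shows that $\partial$ is bijective on
$N_B$ and that $\partial^{-j}R=z^jR$ for $j\ge0$. Together with the relation
$z\partial^j=\partial^{j-1}(\theta+1-j)$, this identifies $N_B$ with $V_B$,
including the topology.

The formal adjoint of $\theta$ is $-1-\theta$, so $DN_B=N_{B'}$ with
$B'=-1-B^*$. Since $B'+1-j=-(B^*+j)$ is invertible for $j\ge1$, the second
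formula shows that $z$ is bijective on $N_{B'}$. Thus $DN_B=\jo_*(E_B^\vee)$,
that is, $N_B=\jo_!E_B$.
\end{proof}

\subsection{Morphisms}

\begin{lemma}\label{lm:faithful}
The functors $M\mapsto M_!$ on $\Hol(K_x)$, $x\in\Aone$, and $N\mapsto N_*$ on
$\Hol(K_\infty)$ are fully faithful functors to topological $W$-modules.
\end{lemma}

\begin{proof}
The functor $\jo_*$ is fully faithful, hence so is $\jo_!$. Any $A_x$-linear
map is continuous. Conversely, a continuous $W$-linear map is $A_x$-linear,
because $\kk[z]$ is dense in $A_x$ and the modules are Hausdorff. At infinity,
use the density of $\kk[z,z^{-1}]$ in $K_\infty$.
\end{proof}

\section{Local Fourier transform}\label{sc:fourier}

\subsection{Slopes and degrees}
Lemma~\ref{lm:irregular} has the following converse.

\begin{lemma}\label{lm:converse}
Let $W$ act on a weighted space $V$ so that $z$ and $\partial$ have degrees $a$
and $b$, with $a\ne0$ and $a+b<0$. Then $V$, with its topology, is a pure
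module of slope $-(a+b)/|a|$. It lies in $\Hol(K_0)$ if $a>0$, and in
$\Hol(K_\infty)$ if $a<0$.
\end{lemma}

\begin{proof}
Let $t=z^{\pm1}$ and $\vartheta=\pm\theta$, where $\pm$ is the sign of $a$.
Then $t$ has degree $|a|$ and $[\vartheta,t]=t$. The space $V_0$ is
$t$-adically complete and $V_0/tV_0$ is finite-dimensional. So $V_0$ is a free
$\kk[[t]]$-module of finite rank, $V=V_0[t^{-1}]$, and the topology is
$t$-adic. By continuity, $\vartheta$ satisfies the Leibniz rule for $t\,d/dt$.

For $v\ne0$, the $t$-adic order of $\vartheta^nv$ is $n(a+b)/|a|+O(1)$, and
this estimate does not depend on the lattice used to measure the order. If $v$
lies in the part of slope $s$, the order is $-ns+O(1)$ for $s>0$ by
Lemma~\ref{lm:irregular}, and is bounded below for $s=0$. Hence
$s=-(a+b)/|a|$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:A}}
By Lemma~\ref{lm:faithful}, we only have to show that $\Four$ matches the
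indicated classes of topological $W$-modules. The second line of the theorem
follows from the first, because $\Four^2$ is the reflection. In the first line
we may take $x=0$: work over $\kk_x$, and note that adding $\xi$ to $z$ on $V$
adds $\xi$ to $\partial$ on $\Four(V)$. Finally, we may consider one slope at
a time.

The module $\Four(V_B)$ is $\kk((\zeta))\otimes R$ with
$\zeta=-\partial^{-1}$, and $\zeta\partial_\zeta=\partial z$ acts on $R$ as
$B+1$. On either side, multiplying $R$ by a high power of the local coordinate
makes $B$ satisfy the hypothesis of Lemma~\ref{lm:regular}. By
\eqref{eq:fuchs}, $\Four$ therefore matches the modules of slope zero at $0$
with those at $\infty$.

For a pure module of slope $s>0$, Lemma~\ref{lm:irregular} says that the
degrees of $(z,\partial)$ are $(1,-1-s)$ at $0$ and $(-1,1-s)$ at $\infty$.
Both $\Four$ and $\Four^{-1}$ swap the two degrees. By
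Lemma~\ref{lm:converse}, they act as follows:
\begin{align*}
\text{slope $s>0$ at $0$}&\ \longmapsto\ \text{slope $s/(1+s)$ at $\infty$},\\
\text{slope $0<s<1$ at $\infty$}&\ \longmapsto\ \text{slope $s/(1-s)$ at $0$},\\
\text{slope $s>1$ at $\infty$}&\ \longmapsto\ \text{slope $s/(s-1)$ at $\infty$}.
\end{align*}
This gives the required matching.\qed

\section{The Katz-Radon transform as a substitution}\label{sc:radon}

For $M\in\Hol(K_x)$, put
\[
G(M)=\bigoplus_sM^s\otimes\cK_x^{\lambda(s+1)}.
\]
The functor $G$ is an auto-equivalence; its inverse is obtained by changing the
sign of $\lambda$. For $x\in\Aone$, the operator $\partial$ is bijective on
$M_!$ by Lemmas~\ref{lm:irregular} and~\ref{lm:regular}. The next statement is
proved in Section~\ref{sc:calc}.

\begin{proposition}\label{pp:key}
For $x\in\Aone$, there is a $\kk_x$-linear homeomorphism $T:M_!\to G(M)_!$,
functorial in $M\in\Hol(K_x)$, such that
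\[
T\partial=\partial T,\qquad T(z+\lambda\partial^{-1})=zT.
\]
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{th:B} and~\ref{th:C}]
Put $z'=z+\lambda\partial^{-1}$. Since $z'\partial=z\partial+\lambda$ and
$z\partial+1=\partial z$, we have
\[
z'\partial+\frac{1-\lambda}2=z\partial+\frac{1+\lambda}2,\qquad
z'(z'\partial+1-\lambda)=z'\partial z=z(z\partial+1+\lambda).
\]
So the operators \eqref{eq:sl2} for $(z,\lambda)$ coincide with those for
$(z',-\lambda)$. Consequently, $T$ is an isomorphism of $\sltwo$-modules
between the global sections of the $\D_\lambda$-module $M_!$ and those of the
$\D_{-\lambda}$-module $G(M)_!$. By the definition of $\Rad$, it is a
functorial isomorphism $\Rad(M_!)\simeq G(M)_!$, and it is a homeomorphism.
Thus $G$ has the property required of $\Rad(x,x)$. By Lemma~\ref{lm:faithful},
any functor with this property is isomorphic to $G$.
\end{proof}

\begin{remark}\label{rm:compare}
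Replacing $z$ by $z'$ does not change $\zeta=-\partial^{-1}$ on the Fourier
transform, and it adds $\lambda/\zeta$ to $\partial_\zeta=-\partial^2z$.
Proposition~\ref{pp:key} therefore also says that
\[
G(M)\simeq\Four(x,\infty)^{-1}\bigl(\Four(x,\infty)(M)\otimes\cK_\infty^\lambda\bigr).
\]
The right-hand side is the expression for $\Rad(x,x)M$ used in
\cite[Sections 6.4, 7.2]{Ar}, so the normalizations agree.
\end{remark}

\section{Construction of the isomorphism}\label{sc:calc}

\subsection{Exponential polynomials}\label{sc:exp}
A function $f:\Z_{\ge0}\to\kk$ is an \emph{exponential polynomial} if
\[
f(n)=\sum_cc^nP_c(n),
\]
where $c$ runs over a finite subset of $\overline\kk{}^\times$ and the $P_c$
are polynomials over $\overline\kk$. For example, by the Jordan form, the
entries of the $n$-th power of an invertible finite matrix are exponential
polynomials. The functions $c^nn^j$ are linearly independent, so $f$ determines
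the $P_c$. For $\alpha\in\kk$, set
\[
f[\alpha]=\sum_cP_c(\alpha).
\]
By uniqueness of the $P_c$, this element is Galois invariant, so it lies in
$\kk$. The map $f\mapsto f[\alpha]$ is a homomorphism of $\kk$-algebras, and on
polynomials it is the evaluation at $\alpha$.

Call a sequence of maps $X_n:V\to V'$ between weighted spaces \emph{admissible}
if $\val X_n\ge d$ for some $d$ independent of $n$, and each matrix entry of
$X_n$ is an exponential polynomial in $n$. Define $X[\alpha]$ entry by entry.
Then $\val X[\alpha]\ge d$, so $X[\alpha]$ is continuous. An entry of a
composition of two admissible sequences is a finite sum of products of entries,
over an index set independent of $n$. Hence \emph{sums and compositions of
admissible sequences are admissible, and $X\mapsto X[\alpha]$ preserves sums
and compositions.}

\subsection{Proof of Proposition~\ref{pp:key}}
Replacing $\kk$ by $\kk_x$ and $z$ by $z-\xi$, we may assume that $x=0$. We may
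also assume that $M$ is pure of slope $s$.

Suppose $s=0$. Choose $\Sigma$ in Section~\ref{sc:regular} so that it contains
$u$ and $u+\lambda$, and write $M=E_B$ as in \eqref{eq:fuchs}. Then
$G(M)=E_{B+\lambda}$, and Lemma~\ref{lm:regular} applies to both $B$ and
$B+\lambda$. By \eqref{eq:VB}, the identity map $V_B\to V_{B+\lambda}$ is the
required $T$.

Now suppose $s=q/r>0$, in lowest terms. By Lemma~\ref{lm:irregular}, both $M_!$
and $G(M)_!$ are the weighted space $M$, with derivations $\partial$ and
$\partial+\lambda(s+1)z^{-1}$ respectively. For $n\ge0$, the operator
$T_n=z^{(q+r)n}\partial^{rn}$ on $M$ satisfies, by the Leibniz rule,
\begin{equation}\label{eq:integer}
T_n(z-rn\,\partial^{-1})=zT_n,\qquad
T_n\partial=\bigl(\partial-rn(s+1)z^{-1}\bigr)T_n.
\end{equation}

We claim that the sequences $T_n$ and $T_n^{-1}$ are admissible. Put
$w=z^q\theta^r$. From $z^m\partial^m=\theta(\theta-1)\cdots(\theta-m+1)$ and
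$\theta z^q=z^q(\theta+q)$, we get
\[
T_n=z^{qn}\prod_{j=0}^{rn-1}(\theta-j),\qquad
w^n=z^{qn}\prod_{j=0}^{n-1}(\theta+jq)^r.
\]
Therefore,
\begin{equation}\label{eq:factor}
T_n=w^n\phi_n(\theta^{-1}),\qquad\text{where }
\phi_n(u)=\prod_{j=0}^{rn-1}(1-ju)\prod_{j=0}^{n-1}(1+jqu)^{-r}\in1+u\kk[[u]].
\end{equation}
The operator $w$ has degree $q-rs=0$. It thus induces an automorphism of each
finite-dimensional quotient $M_a/M_b$, and each entry of $w^{\pm n}$ can be
computed in one such quotient, independent of $n$. So $w^n$ and $w^{-n}$ are
admissible. Next,
\[
\log\phi_n(u)=\sum_{i\ge1}\frac{u^i}{i}
\Bigl(r\sum_{j=0}^{n-1}(-jq)^i-\sum_{j=0}^{rn-1}j^i\Bigr).
\]
Sums of powers are polynomials in $n$, hence so are all coefficients of
$\phi_n(u)^{\pm1}$. Since $\theta^{-1}$ has degree $s>0$, we have
$\val\phi_n(\theta^{-1})^{\pm1}\ge0$, and each entry of these operators
involves only finitely many of the coefficients. So $\phi_n(\theta^{-1})$ and
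its inverse are admissible. The claim follows from \eqref{eq:factor}.

Take $\alpha=-\lambda/r$, and let $T$ be the image of the sequence $T_n$ under
$X\mapsto X[\alpha]$. It is a homeomorphism, whose inverse is the image of
$T_n^{-1}$. Applying $X\mapsto X[\alpha]$ to \eqref{eq:integer} gives
\[
T(z+\lambda\partial^{-1})=zT,\qquad
T\partial=\bigl(\partial+\lambda(s+1)z^{-1}\bigr)T,
\]
which are the required identities. Finally, a morphism $g:M\to M'$ between
modules of slope $s$ is $K$-linear, so $\val g\ge d$ for some $d$. Thus $g$ is
a constant admissible sequence. It commutes with every $T_n$, and therefore
with $T$. This proves the proposition, and with it Theorems~\ref{th:B}
and~\ref{th:C}.\qed

\begin{remark*}
Explicitly, $T=w_{\mathrm{un}}^{\alpha}\,\phi_\alpha(\theta^{-1})$, where
$w_{\mathrm{un}}$ is the unipotent factor in the Jordan decomposition of $w$,
taken on the quotients $M_a/M_b$. The coefficient $s+1$ in the theorem is the
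unique exponent for which the formal product $z^{s+1}\partial$ has degree zero.
\end{remark*}

\end{document}
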